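\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{SSOY prediction error conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}_B}

\title[The decay rate of prediction errors]{The decay rate of prediction errors for time-delayed measurements with self-intersections}
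\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a chaotic system is predicted from $k$ time-delayed measurements known with accuracy $\eps$. Schroer, Sauer, Ott and Yorke conjectured in 1998 that, in the presence of self-intersections, the badly predicted states have natural measure of order $\eps^{k-D}$, where $D$ is the information dimension and $D<k<2D$. Bara\'nski, Gutman and \'Spiewak proved an upper bound with the box-counting dimension in place of $D$. We improve their bound for all Lipschitz systems and all Borel probability measures. In particular, the box-counting dimension can be replaced by the R\'enyi dimension of order $1/2$. The new exponent is optimal for the natural measure on every mixing hyperbolic attractor which is conformal in the stable direction. For Anosov diffeomorphisms of this kind it is the exact decay exponent for almost every smooth observable with self-intersections. It follows that the conjecture is false in its original setting: for dissipative perturbations of the cat map and $k=2$, it fails for almost every smooth observable.
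\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delayed measurements and prediction errors}

Let $T\colon X\to X$ be a Lipschitz map of a compact set $X\subset\R^N$, and let the state of the system be distributed according to a Borel probability measure $\mu$. An observer who records $k$ consecutive values of an \emph{observable} $h\colon X\to\R$ sees the state through the \emph{$k$-delay coordinate map}
\[
\phi_h(x)=(h(x),h(Tx),\ldots,h(T^{k-1}x)).
\]
Takens-type theorems \cite{T81,SYC91} give conditions under which $\phi_h$ is typically injective for $k$ larger than twice the dimension of $X$. For smaller $k$ self-intersections may occur, and one asks how often they spoil the prediction of $\phi_h(Tx)$ from an approximate value of $\phi_h(x)$.

Following \cite{SSOY98}, for $y\in\phi_h(\supp\mu)$ and $U=\phi_h^{-1}(B(y,\eps))$ define the \emph{prediction error} $\sigma_{h,\eps}(y)\ge0$ as the standard deviation of $\phi_h\circ T$ on $U$, that is,
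\[
\sigma_{h,\eps}(y)^2=\min_{c\in\R^k}\frac1{\mu(U)}\int_U\|\phi_h(Tx)-c\|^2\,d\mu(x).
\]
The subject of this paper is the behaviour, as $\eps\to0$, of
\[
P_h(\eps,\delta)=\mu(\{x\in\supp\mu:\sigma_{h,\eps}(\phi_h(x))>\delta\}).
\]
As in \cite{SYC91,BGSa,BGSb}, typical means \emph{prevalent}, and the complement of a prevalent set is called \emph{shy} (see Section~\ref{sec:prelim}). Unless the space of observables is specified, the results hold in $\Lip(X)$, and also in $C^r(M)$, $1\le r\le\infty$, if $X$ lies in a compact smooth manifold $M\subset\R^N$.

\subsection{The prediction error conjecture of Schroer, Sauer, Ott and Yorke}

An \emph{attractor} is a compact invariant set attracting all orbits from some neighbourhood. A \emph{natural measure} on it is the limit distribution of Lebesgue-almost every orbit in its basin. The \emph{information dimension} of $\mu$ is the limit of $\int\log\mu(B(x,r))\,d\mu(x)/\log r$ as $r\to0$. We recall \cite[Conjecture~2]{SSOY98}, divided into parts as in \cite{BGSa}.

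\begin{conj}
Let $\mu$ be a natural measure of information dimension $D$ on an attractor $X$ of a smooth diffeomorphism of a compact manifold. For a generic observable $h$, small $\delta>0$ and all sufficiently small $\eps>0$, the following hold with constants $C,C_1,C_2>0$.
\begin{enumerate}[$($i$)$]
\item If $k<D$, then $P_h(\eps,\delta)\ge C$.
\item If $D<k<2D$ and $\phi_h$ is not injective, then $C_1\eps^{k-D}\le P_h(\eps,\delta)\le C_2\eps^{k-D}$.
\item If $D<k<2D$ and $\phi_h$ is injective, then $P_h(\eps,\delta)=0$.
\item If $k>2D$, then $P_h(\eps,\delta)=0$.
\end{enumerate}
\end{conj}

We use the weaker reading of the conjecture, in which the range of $\delta$ may depend on $h$.

Bara\'nski, Gutman and \'Spiewak \cite[Theorem~1.7]{BGSa} proved (iii), a box-counting version of (iv), and the estimate
\begin{equation}\label{eq:BGS}
P_h(\eps,\delta)\le C\eps^{k-\udim X-\theta}\qquad(k>\udim X,\ \theta>0)
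\end{equation}
for prevalent $h$. They used purely atomic measures to show that $\udim X$ cannot in general be replaced by $D$. In \cite[Section~9]{BGSa} they asked whether one can take $\theta=0$ (Question~1), whether the conjectured lower bounds hold (Question~2), whether $D$ can be used for ergodic measures (Question~3), and whether there are counterexamples among natural measures (Question~4). In \cite{BGSb} they proved (i) for ergodic measures, with the Hausdorff dimension in place of $D$. They also showed that the range of $\delta$ in the lower bounds cannot be locally uniform in $h$, and left (ii) open. Later work of \'Spiewak deals with pointwise regularity \cite{S25} and with the false nearest neighbours algorithm \cite{S26}. To our knowledge, \eqref{eq:BGS} is the best decay rate obtained so far.

\subsection{Upper estimates}

Let $\QQ_r$ be the grid of half-open cubes of side $r$ in $\R^N$. For $0<q<1$ set
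\[
S_q(r)=\sum_{Q\in\QQ_r}\mu(Q)^q,\qquad D_q=\frac1{1-q}\limsup_{r\to0}\frac{\log S_q(r)}{-\log r}.
\]
The number $D_q$ is the upper \emph{R\'enyi dimension} of order $q$ of $\mu$. It is at most $\udim\supp\mu$, by H\"older's inequality. Define
\begin{equation}\label{eq:gamma}
\gamma_k(\mu)=\sup_{0<q<1}\frac{k\min\{\frac12,1-q\}-(1-q)D_q}{q}\in[0,\infty].
\end{equation}
The choice $q=1/2$ gives
\[
\gamma_k(\mu)\ge k-D_{1/2}\ge k-\udim X.
\]
Moreover, $\gamma_k(\mu)>0$ as soon as $k>\lim_{q\uparrow1}D_q$, which may happen for $k\le\udim X$.

\begin{thm}[{\bf Prediction error estimate}]\label{thm:upper}
Let $X\subset\R^N$ be compact, $T\colon X\to X$ Lipschitz, $\mu$ a Borel probability measure on $X$ and $k\in\N$. For a prevalent observable $h$, every $\delta>0$ and every $\gamma<\gamma_k(\mu)$, there is $C>0$ such that
\[
P_h(\eps,\delta)\le C\eps^\gamma\qquad\text{for }0<\eps\le1.
\]
\end{thm}

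As in \cite{BGSa}, polynomials of degree less than $2k$ can serve as the probe space here. The next result shows that the answer to Question~1 is negative in general, and positive on manifolds and on Ahlfors regular sets.

\begin{thm}[{\bf Endpoint estimate}]\label{thm:endpoint}\
\begin{enumerate}[$($a$)$]
\item In the setting of Theorem~{\rm\ref{thm:upper}}, suppose that there are $d,C_0>0$ and a finite Borel measure $\lambda$ on $X$ with
\begin{equation}\label{eq:majorant}
\mu(B(x,r))\le C_0r^{-d}\lambda(B(x,r))^2\qquad\text{for }x\in\supp\mu,\ 0<r\le1.
\end{equation}
Then $P_h(\eps,\delta)=O(\eps^{k-d})$ for a prevalent $h$ and every $\delta>0$.
\item There are a Cantor set $X\subset\R$ of box-counting dimension $d=\log2/\log3$, a bi-Lipschitz map $T\colon X\to X$ and an ergodic invariant measure $\mu$ such that, for $k=1$, the set of $h$ with $\limsup_{\eps\to0}\eps^{d-1}P_h(\eps,\delta)=\infty$ for all small $\delta$ is not shy.
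\end{enumerate}
\end{thm}

If $X$ carries a finite measure $\lambda_0$ with $\lambda_0(B(x,r))\ge cr^d$ for all $x\in X$ and $r\le1$, then every $\mu$ satisfies \eqref{eq:majorant}, with $\lambda=\mu+\lambda_0$.

\subsection{Optimality of the exponent}

We prove matching lower bounds for measures which admit the auxiliary Gibbs measures of multifractal analysis (cf.~\cite{BMP92,Ols95}). We write $A\asymp B$ if $A/B$ is bounded away from $0$ and $\infty$. Recall that $\mu$ is \emph{doubling} if $\mu(B(x,2r))\asymp\mu(B(x,r))$, and \emph{Ahlfors regular} if $\mu(B(x,r))\asymp r^d$ for some $d$, uniformly in $x\in\supp\mu$ and $0<r\le1$.

\begin{defn}\label{def:Gibbs}
A doubling probability measure $\mu$ with support $X$ is of \emph{Gibbs type} if for every $q\ge0$ there is a finite Borel measure $\mu_q$ on $X$ with
\begin{equation}\label{eq:Gibbs}
\mu_q(B(x,r))\asymp\mu(B(x,r))^q\,r^{\tau(q)}\qquad(x\in X,\ 0<r\le1),
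\end{equation}
where $\tau\colon[0,\infty)\to\R$ is a $C^1$ function which is strictly convex unless $\mu$ is Ahlfors regular. The constants may depend on $q$.
\end{defn}

For such a measure the information dimension $D$ and the box-counting dimension $\dim_BX$ exist, and \eqref{eq:majorant} holds with $\lambda=\mu_{1/2}$ and $d=D_{1/2}$ (see Section~\ref{sec:Gibbs}).

\begin{thm}[{\bf Optimality}]\label{thm:sharp}
Let $\mu$ be of Gibbs type with support $X$. Let $T\colon X\to X$ be bi-Lipschitz onto its image, with at least one non-periodic point, and let $D<k<2\dim_BX$. Then $\gamma_k(\mu)$ is finite, and for every $\gamma>\gamma_k(\mu)$ the set of observables $h$ with
\[
\limsup_{\eps\to0}\eps^{-\gamma}P_h(\eps,\delta)=\infty\qquad\text{for all small }\delta>0
\]
is not shy. Moreover, the following hold.
\begin{enumerate}[$($a$)$]
\item If $\dim_BX\le k\le2D$, then $\gamma_k(\mu)=k-D_{1/2}$.
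\item If $k<2D$ and $\mu$ is not Ahlfors regular, then $\gamma_k(\mu)<k-D$.
\end{enumerate}
\end{thm}

Apart from its two endpoints, this is the whole range in which a decay rate is in question, since $k<D$ is treated in \cite{BGSb} and $k>2\dim_BX$ in \cite{BGSa}. When $X$ is a manifold, we obtain a corrected form of assertion~(ii), valid for almost every observable and at all small scales.

\begin{thm}[{\bf Exact decay exponent}]\label{thm:exact}
Let $T$ be a $C^\infty$ diffeomorphism of a compact $n$-dimensional manifold $M$, with at most countably many periodic points. Let $\mu$ be of Gibbs type with support $M$, and let $n\le k<2n$ and $k>D$. For a prevalent $h\in C^\infty(M)$, if $\phi_h$ is not injective, then for every $\theta>0$ there is $\delta_0>0$ such that for every $0<\delta<\delta_0$,
\[
\eps^{\gamma_k(\mu)+\theta}\le P_h(\eps,\delta)\le\eps^{\gamma_k(\mu)-\theta}\qquad\text{for all small }\eps>0.
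\]
If $\mu$ is Ahlfors regular, then in fact $P_h(\eps,\delta)\asymp\eps^{k-n}$ as $\eps\to0$, for all small $\delta$.
\end{thm}

\subsection{Natural measures on hyperbolic attractors}

Let $X$ be a topologically mixing hyperbolic attractor of a $C^\infty$ diffeomorphism $T$, with non-trivial stable and unstable bundles $E^s,E^u$. We call $X$ \emph{$s$-conformal} if, in an adapted metric, $DT|_{E^s_x}$ is a similarity of ratio $e^{-v(x)}<1$ for every $x\in X$. This is automatic if $\dim E^s=1$, in particular on surfaces. Put $u(x)=\log|\det DT|_{E^u_x}|$.

\begin{thm}[{\bf Counterexamples to the SSOY prediction error conjecture}]\label{thm:SSOY}
The natural measure $\mu$ on an $s$-conformal attractor is of Gibbs type. Furthermore, the following hold.
\begin{enumerate}[$($a$)$]
\item If the ratio $\sum_{x\in O}u(x)/\sum_{x\in O}v(x)$ is not the same for all periodic orbits $O\subset X$, then for every $k$ with $D<k<2D$ the upper bound in assertion~{\rm(ii)} fails, by a power of $\eps$, on a set of observables which is not shy.
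\item Let $T$ be a $C^\infty$ Anosov diffeomorphism of $\TT^2$. If $|\det DT^p(x)|=1$ whenever $T^px=x$, then assertion~{\rm(ii)} holds for a prevalent $h\in C^\infty(\TT^2)$. Otherwise $D<2<2D$ and
\[
\gamma_2(\mu)=2-D_{1/2}<2-D,
\]
and assertion~{\rm(ii)} with $k=2$ fails for a prevalent $h\in C^\infty(\TT^2)$.
\item For some $C^\infty$ Anosov diffeomorphism of a torus and some $k>2D$, assertion~{\rm(iv)} fails on a set of observables which is not shy.
\end{enumerate}
\end{thm}

An explicit counterexample in (b) is
\[
T(x,y)=(2x+y+\eta\sin2\pi x,\ x+y)\pmod1
\]
for any small $\eta\ne0$. These natural measures are ergodic, so Theorem~\ref{thm:SSOY} settles Questions~3 and~4.

Let us explain informally where the order $1/2$ comes from. Two distant $\eps$-cubes have overlapping images with probability about $\eps^k$. If one is much heavier than the other, it dominates the conditional distribution and the error stays small. So the pair contributes about $\min\{\mu(Q),\mu(Q')\}\le\sqrt{\mu(Q)\mu(Q')}$ at most, and summation gives $\eps^kS_{1/2}(\eps)^2\approx\eps^{k-D_{1/2}}$. For a multifractal measure this sum is dominated by cubes which are lighter, but more numerous, than the typical ones. The other values of $q$ in \eqref{eq:gamma} account for two further effects: far fewer than $\eps^{-k/2}$ cubes typically produce no overlaps, while $\eps^{-k}$ cubes can already fill a region of $\R^k$.

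\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:orbits} describes how perturbations of an observable act on two or three orbits. The upper estimates are proved in Section~\ref{sec:upper}. In Section~\ref{sec:Gibbs} we study measures of Gibbs type, and in Section~\ref{sec:lower} we prove Theorems~\ref{thm:sharp} and~\ref{thm:exact}. Section~\ref{sec:ex} contains the counterexamples, and Section~\ref{sec:open} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
After rescaling we assume $\diam X<1$. Neighbourhoods are relative to $X$ or $X\times X$. A set is \emph{$r$-separated} if its points are at mutual distances at least $r$, and $r$ is \emph{dyadic} if $r=2^{-l}$ with $l\in\N$. The letters $c,C$ denote positive constants, independent of the scales and points considered, which may change from line to line. We set
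\[
\Delta_h(x,y)=\phi_h(x)-\phi_h(y),\qquad\Gamma_h(x,y)=h(T^kx)-h(T^ky).
\]
Both are linear in $h$ and Lipschitz in $(x,y)$.

\subsection*{Prevalence}
A Borel set $\mathcal S$ of observables is \emph{prevalent} if there is a compactly supported Borel probability measure giving full measure to every translate of $\mathcal S$. Supersets of such sets are also called prevalent. Countable intersections of prevalent sets are prevalent \cite{HSY92}.

Below, $V$ always denotes a finite-dimensional space of smooth functions on $\R^N$, with a Euclidean norm and Lebesgue measure, and $\BB$ denotes a closed ball in $V$. If $\mathcal S$ is Borel and for every $h$ we have $h+g\in\mathcal S$ for almost every $g\in V$, then $\mathcal S$ is prevalent, with \emph{probe space} $V$. The conditions to which we apply this criterion are Borel, as they are built from countably many semicontinuous functions of the observable.

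\begin{lem}\label{lem:shy}
Let $\mathcal F$ be a set of observables. If $\{g\in V:h+g\in\mathcal F\}$ is not a null set for every $h$ in a non-empty open set $\mathcal U$, then $\mathcal F$ is not shy.
\end{lem}

\begin{proof}
Let $\mathcal S$ be a prevalent Borel set and $\nu$ a measure as in the definition. After restricting, normalizing and translating $\nu$, we may assume $\supp\nu\subset\mathcal U$. By Fubini's theorem there is $h\in\mathcal U$ with $h+g\in\mathcal S$ for almost every $g\in V$. Hence $\mathcal S$ meets $\mathcal F$.
\end{proof}

\subsection*{Linear maps}
We use the following variant of \cite[Lemma~4.2]{SYC91}.

\begin{lem}\label{lem:linear}
Let $L\colon V\to\R^l$ be linear. Suppose that $|\det(Lg_1,\ldots,Lg_l)|\ge\kappa>0$ for some $g_i\in V$ of norm at most $R$. Then $\Leb(\BB\cap L^{-1}(E))\le C\kappa^{-1}\Leb(E)$ for all Borel sets $E\subset\R^l$, where $C$ depends only on $\BB$, $l$ and $R$.
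\end{lem}

\begin{proof}
By Hadamard's inequality, the restriction of $L$ to $(\ker L)^\perp$ has Jacobian at least $\kappa R^{-l}$. Apply Fubini's theorem on $\ker L\oplus(\ker L)^\perp$.
\end{proof}

In particular, $\Leb(\BB\cap L^{-1}(E))\le C\Leb(E)$ uniformly over any compact family of surjections $L$.

\section{Combinatorics of orbits and transversality}\label{sec:orbits}

Write $[x]$ for the Dirac mass at $x$. For $(x,y)\in X\times X$ put $\omega_i=[T^ix]-[T^iy]$. The coordinates of $\Delta_h(x,y)$ are $\int h\,d\omega_i$ for $0\le i<k$, and $\Gamma_h(x,y)=\int h\,d\omega_k$. Let
\[
\Omega=\{(x,y):\omega_0,\ldots,\omega_{k-1}\text{ are linearly independent}\}.
\]
Polynomials of degree less than $l$ interpolate arbitrary values at $l$ points. So $(x,y)\in\Omega$ exactly when $g\mapsto\Delta_g(x,y)$ maps the polynomials of degree less than $2k$ onto $\R^k$. In particular, $\Omega$ is open. The second assertion below is part of \cite[Corollary~3.2]{BGSa}; we give a short proof.

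\begin{lem}\label{lem:span}
If $\omega_0,\ldots,\omega_{l-1}$ are linearly dependent, then their span contains $\omega_i$ for all $i\ge0$. In particular, if $\Delta_h(x,y)=0$ and $\Gamma_h(x,y)\ne0$, then $(x,y)\in\Omega$.
\end{lem}

\begin{proof}
Some $\omega_j$ with $j<l$ lies in the span of its predecessors. As $T_*\omega_i=\omega_{i+1}$, this span is $T_*$-invariant, and it contains $\omega_0$.
\end{proof}

\begin{lem}\label{lem:translate}
Suppose that $\omega_0,\ldots,\omega_{l-1}$ are independent at $(x_0,y_0)$. Then there are a neighbourhood $U$ of $(x_0,y_0)$ and smooth functions $g_0,\ldots,g_{l-1}$ with the following property. For $(x,y)\in U$ and $i,j<l$, the function $g_j$ is locally constant at $T^ix$ and $T^iy$, and $g_j(T^ix)-g_j(T^iy)$ equals $1$ if $i=j$ and $0$ otherwise.
\end{lem}

\begin{proof}
Take functions dual to $\omega_0,\ldots,\omega_{l-1}$ on the finite set $\{T^ix_0,T^iy_0:i<l\}$, and extend them smoothly so that they are constant near each of its points.
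\end{proof}

The rest of this section is needed only for the lower estimates, and here $T$ is bi-Lipschitz onto its image. We call $(x_0,y_0)$ \emph{free} if the points $T^ix_0,T^iy_0$, $0\le i\le2k$, are pairwise distinct. Fix a free pair. For $0\le i<k$ choose smooth functions $\psi_i$ and $\psi_i'$ which equal $1$ near $T^ix_0$ and $T^iy_0$, respectively, and vanish near the other $4k+1$ points. Let $V$ be spanned by the polynomials of degree less than $3k$ and the products of the $\psi_i,\psi_i'$ with affine functions.

Choose open neighbourhoods $A_1\ni x_0$ and $A_1'\ni y_0$ so small that all $\psi_i\circ T^j$ and $\psi'_i\circ T^j$, $0\le j\le k$, are constant on each of them. Writing $t\cdot\psi=\sum_it_i\psi_i$ for $t\in\R^k$, we have
\begin{equation}\label{eq:translate}
\Delta_{h+t\cdot\psi}=\Delta_h+t,\qquad\Gamma_{h+t\cdot\psi}=\Gamma_h\qquad\text{on }A_1\times A_1'.
\end{equation}

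\begin{lem}\label{lem:trans}
There are open neighbourhoods $A\subset A_1$ of $x_0$ and $A'\subset A_1'$ of $y_0$ with the following property. For every ball $\BB\subset V$ there is $C>0$ such that for all observables $h$, all $w=(x,y)$ and $w'=(x',y')$ in $A\times A'$, all $z\in X$ and $r>0$,
\begin{gather}
\Leb\{g\in\BB:\|\Delta_{h+g}(w)-\Delta_{h+g}(w')\|\le r\}\le Cr^k\|w-w'\|^{-k},\label{eq:pairs}\\
\Leb\{g\in\BB:\|\Delta_{h+g}(x,y)\|\le r,\ \|\Delta_{h+g}(x,z)\|\le r\}\le Cr^k\min\Big\{1,\frac r{\dist(z,\{x,y\})}\Big\}^k.\label{eq:triples}
\end{gather}
\end{lem}

\begin{proof}
For distinct $x,z\in A_1$ and $i<k$ define $g_i\in V$ by
\[
g_i(\xi)=\psi_i(\xi)\Big\langle\xi-T^ix,\frac{T^iz-T^ix}{\|T^iz-T^ix\|}\Big\rangle.
\]
These functions have uniformly bounded norms. The map $\phi_{g_i}$ vanishes at $x$ and on $A_1'$, while $\phi_{g_i}(z)=\|T^iz-T^ix\|e_i$, where $e_0,\ldots,e_{k-1}$ is the standard basis of $\R^k$. Also $\|T^iz-T^ix\|\ge c\|z-x\|$. Taking $z=x'$ and using Lemma~\ref{lem:linear}, we get \eqref{eq:pairs} when $\|x-x'\|\ge\|y-y'\|$. The other case is symmetric.

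In \eqref{eq:triples} the bound $Cr^k$ follows from \eqref{eq:translate}. For the other bound let $Lg=(\Delta_g(x,y),\Delta_g(x,z))$. If $z\in A_1\setminus\{x\}$, then $L\psi_i=(e_i,0)$ and $Lg_i=(0,-\|T^iz-T^ix\|e_i)$, so Lemma~\ref{lem:linear} gives $Cr^{2k}\|z-x\|^{-k}$. If $z\in A_1'$, exchange the roles of $x$ and $y$, noting that $\|\Delta_{h+g}(y,z)\|\le2r$.

It remains to consider $z$ in the compact set $X\setminus(A_1\cup A_1')$. It suffices to show that $L$ is onto for $(x,y)=(x_0,y_0)$, since compactness then gives the bound $Cr^{2k}$ for small enough $A,A'$. If $L$ is not onto, interpolation gives a relation
\[
\sum_{i<k}a_i[T^ix_0]+\sum_{i<k}b_i[T^iy_0]=\sum_{i<k}(a_i+b_i)[T^iz]
\]
with $(a,b)\ne0$. The set $Z=\{T^iz:i<k\}$ cannot meet both $\{T^jx_0:j<k\}$ and $\{T^jy_0:j<k\}$, because $T^iz=T^jx_0$ and $T^{i'}z=T^{j'}y_0$ imply $T^{j+i'}x_0=T^{j'+i}y_0$. By symmetry, assume that $Z$ misses the second set. Then $b=0$, so $a\ne0$ and $Z$ meets the first set. As $T$ is injective and $z\ne x_0$, we have $\{x_0,z\}=\{p,T^lp\}$ for some $p\in X$ and $1\le l<k$. The points $p,\ldots,T^{2k}p$ are distinct, since the same is true for $x_0$. The relation now reads $\sum a_i[T^ip]=\sum a_i[T^{i+l}p]$. It fails at $T^ip$ for the least $i$ with $a_i\ne0$.
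\end{proof}

\section{Upper estimates -- proofs of Theorems~\ref{thm:upper} and~\ref{thm:endpoint}(a)}\label{sec:upper}

Since $P_h(\eps,\delta)$ is monotone in $\delta$, countably many values of $\delta$ suffice, and we fix one of them. Given $r>0$, list the cubes of $\QQ_r$ of positive measure as $Q_1,Q_2,\ldots$, so that the masses $m_j=\mu(Q_j)$ do not increase. Set
\[
F_r(h)=\{w\in X\times X:\|\Delta_h(w)\|\le2r,\ |\Gamma_h(w)|\ge\delta/2\}.
\]
Let $W_r(h)$ be the union of those $Q_j$ for which $\overline{Q_i}\times\overline{Q_j}$ meets $F_r(h)$ for some $i\le j$. Thus only the lighter cube of each pair is counted. This is the source of the gain over \eqref{eq:BGS}.

\begin{lem}\label{lem:light}
If $0<\eps\le r\le\delta/4$, then $P_h(\eps,\delta)\le8\cdot3^k\|h\|_\infty^2\delta^{-2}\mu(W_r(h))$.
\end{lem}

\begin{proof}
Write $W=W_r(h)$. Suppose $\sigma_{h,\eps}(y)>\delta$ and let $U=\phi_h^{-1}(B(y,\eps))$. Take the least $i$ with $Q_i\cap U\ne\emptyset$ and a point $z\in Q_i\cap U$. For $x\in U$ we have $\|\Delta_h(z,x)\|\le2r\le\delta/2$, and hence
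\[
\|\phi_h(Tx)-\phi_h(Tz)\|^2\le\delta^2/4+\Gamma_h(z,x)^2.
\]
By the choice of $i$, we have $|\Gamma_h(z,x)|<\delta/2$ for almost every $x\in U\setminus W$. Taking $c=\phi_h(Tz)$ in the definition of the prediction error gives
\[
\delta^2<\frac{\delta^2}2+4\|h\|_\infty^2\frac{\mu(U\cap W)}{\mu(U)},\qquad\text{so}\qquad\mu(U)\le8\|h\|_\infty^2\delta^{-2}\mu(U\cap W).
\]
Sum this over a maximal $\eps$-separated subset of $\{y:\sigma_{h,\eps}(y)>\delta\}$. The corresponding balls $B(y,\eps)$ cover this set, and no point lies in more than $3^k$ of them.
\end{proof}

The next lemma is a version of \cite[Lemma~4.3]{BGSa} for two cubes.

\begin{lem}\label{lem:cubes}
Let $V$ be the space of polynomials of degree less than $2k$. Fix $h$ and $\BB\subset V$. For all small $r$ and all $Q,Q'\in\QQ_r$,
\[
\Leb\{g\in\BB:\overline Q\times\overline{Q'}\text{ meets }F_r(h+g)\}\le Cr^k.
\]
\end{lem}

\begin{proof}
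The compact sets $K_r=\bigcup_{g\in\BB}F_r(h+g)$ decrease to $K_0$ as $r\downarrow0$, and $K_0\subset\Omega$ by Lemma~\ref{lem:span}. Hence $K_{r_0}\subset\Omega$ for some $r_0>0$. Let $r\le r_0$. If the set of $g$ in question is non-empty, fix $w\in(\overline Q\times\overline{Q'})\cap K_{r_0}$. Every $g$ in this set satisfies $\|\Delta_h(w)+\Delta_g(w)\|\le Cr$, because the maps $\Delta_{h+g}$, $g\in\BB$, are uniformly Lipschitz. The maps $g\mapsto\Delta_g(w)$, $w\in K_{r_0}$, form a compact family of surjections, so Lemma~\ref{lem:linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:upper}]
Fix $h$, $\BB$ and $q\in(0,1)$, and put $p=(1-q)/q$. Since $jm_j^q\le S_q(r)$, we have
\begin{equation}\label{eq:Arikan}
\sum_jj^pm_j\le S_q(r)^p\sum_jm_j^{1-pq}=S_q(r)^{1/q}.
\end{equation}
(This is Ar\i kan's bound on guessing moments \cite{Ari96}.)

Let $r=2^{-l}$ and $n=r^{-k/2}/l$. By Lemma~\ref{lem:cubes}, the set of $g\in\BB$ for which $W_r(h+g)$ contains some $Q_j$ with $j\le n$ has measure at most $Cn^2r^k=Cl^{-2}$. By the same lemma,
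\[
\int_\BB\mu\Big(W_r(h+g)\cap\bigcup_{j>n}Q_j\Big)dg\le C\sum_{j>n}m_j\min\{1,jr^k\}.
\]
If $q\ge1/2$, then $p\le1$ and $\min\{1,jr^k\}\le j^pr^{k(1-q)/q}$. If $q<1/2$ and $j>n$, then
\[
jr^k\le j^pn^{1-p}r^k=l^{p-1}j^pr^{k/(2q)}.
\]
In both cases \eqref{eq:Arikan} bounds the integral by $Cl^p\Phi_q(r)$, where
\[
\Phi_q(r)=\big(r^{k\min\{1/2,\,1-q\}}S_q(r)\big)^{1/q}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $g\in\BB$ satisfies
\[
\mu(W_{2^{-l}}(h+g))\le l^{p+2}\Phi_q(2^{-l})\qquad\text{for all large }l.
\]
As $h$ and $\BB$ are arbitrary, this property of the observable is prevalent. Impose it for a sequence of values of $q$ approaching the supremum in \eqref{eq:gamma}, and apply Lemma~\ref{lem:light} with $r/2<\eps\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:endpoint}(a)]
Cover $\Omega$ by countably many open sets $U$ given by Lemma~\ref{lem:translate} with $l=k$. On such a set, adding $\sum_jt_jg_j$ to $h$ adds $t$ to $\Delta_h$. The finite measure $(\Delta_h)_*((\lambda\otimes\lambda)|_U)$ has finite $k$-dimensional upper density at Lebesgue-almost every point of $\R^k$ \cite[Theorem~2.12]{Mat95}. Hence a prevalent $h$ satisfies
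\begin{equation}\label{eq:density}
\lambda\otimes\lambda(\{w\in U:\|\Delta_h(w)\|<r\})=O(r^k)
\end{equation}
for each of the sets $U$. Fix such an $h$.

Choose $x_j\in Q_j\cap\supp\mu$ and let $B_j=B(x_j,2\sqrt Nr)$. By \eqref{eq:majorant}, for $i\le j$ we have
\[
m_j\le\sqrt{m_im_j}\le Cr^{-d}\lambda(B_i)\lambda(B_j).
\]
The balls $B_j$ have bounded overlap. Therefore, for small $r$,
\[
\mu(W_r(h))\le Cr^{-d}\,\lambda\otimes\lambda(\{w:\|\Delta_h(w)\|\le Cr,\ |\Gamma_h(w)|\ge\delta/4\}).
\]
As $r\downarrow0$, the compact sets on the right decrease to a subset of $\Omega$, by Lemma~\ref{lem:span}. So for small $r$ they lie in a fixed finite union of the sets $U$. Now \eqref{eq:density} gives $\mu(W_r(h))=O(r^{k-d})$, and Lemma~\ref{lem:light} finishes the proof.
\end{proof}

\section{Measures of Gibbs type}\label{sec:Gibbs}

Let $\mu$ be of Gibbs type with support $X$. By \eqref{eq:Gibbs}, the measures $\mu_q$ are doubling. If $x\in X$, $0<\eps\le r\le1$ and $Y$ is a maximal $\eps$-separated subset of $X\cap B(x,r)$, then summing \eqref{eq:Gibbs} over $Y$ gives
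\begin{equation}\label{eq:sum}
\sum_{y\in Y}\mu(B(y,\eps))^q\asymp\mu(B(x,r))^q(r/\eps)^{\tau(q)}.
\end{equation}
For $q>0$ the left side is comparable to the sum of $\mu(Q)^q$ over the cubes $Q\in\QQ_\eps$ meeting $X\cap B(x,r)$. Thus $\tau(0)=\dim_BX$, $\tau(1)=0$, and $\tau(q)=(1-q)D_q$ for $0<q<1$.

We also get $\int\mu(B(x,\eps))^{q-1}d\mu(x)\asymp\eps^{-\tau(q)}$. By Jensen's inequality,
\[
(1-q)\int\frac{\log\mu(B(x,\eps))}{\log\eps}\,d\mu(x)\le\tau(q)+o(1)\qquad\text{as }\eps\to0.
\]
Letting $q\to1$ from both sides shows that $D$ exists and equals $-\tau'(1)$. Define
\[
a(q)=-\tau'(q),\qquad f(q)=qa(q)+\tau(q),\qquad E(q)=k+a(q)-2f(q).
\]
If $\mu$ is Ahlfors regular, then $a\equiv f\equiv D=\dim_BX$. Otherwise, by strict convexity, $a$ and $f$ are continuous and strictly decreasing, with $f(0)=\dim_BX$ and $f(1)=D$.

\begin{lem}\label{lem:Legendre}
Let $D<k<2\dim_BX$. Then the interval $J=\{q\in(0,1):k/2<f(q)<k\}$ is non-empty and $\gamma_k(\mu)=\inf_JE$. Moreover, assertions {\rm(a)} and {\rm(b)} of Theorem~{\rm\ref{thm:sharp}} hold.
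\end{lem}

\begin{proof}
The description of $f$ shows that $J\ne\emptyset$. Let $q\in J$ and $p\in(0,1)$. By convexity, $\tau(p)\ge f(q)-pa(q)$. Also
\[
k\min\{\tfrac12,1-p\}\le f(q)+p(k-2f(q)),
\]
since the right side is affine in $f(q)$ and takes the values $k/2$ and $k(1-p)$ at $f(q)=k/2$ and $f(q)=k$. These two inequalities give $\gamma_k(\mu)\le E(q)$.

Now let $q$ be the point of $\overline J$ closest to $1/2$. There are three cases.
\begin{itemize}
\item If $q=1/2$, then $E(q)=k-2\tau(1/2)=k-D_{1/2}$.
\item If $q>1/2$, then $f(q)=k$ and $E(q)=a(q)-k=(k(1-q)-\tau(q))/q$.
\item If $q<1/2$, then $f(q)=k/2$ and $E(q)=a(q)=(k/2-\tau(q))/q$.
\end{itemize}
In each case $E(q)$ is one of the terms in \eqref{eq:gamma}, so $\gamma_k(\mu)=E(q)=\inf_JE$.

Under the hypothesis of (a) we have $J=(0,1)$, so the first case occurs. Under that of (b), $J$ contains some $q\in(1/2,1)$. Strict convexity gives $a(q)>D$ and $\tau(q)>(1-q)D$, whence $E(q)=k-(2q-1)a(q)-2\tau(q)<k-D$.
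\end{proof}

To produce an error larger than a fixed $\delta$, we will overlap two balls whose masses agree up to a constant factor. Equality of local dimensions does not ensure this, so we need the following lemma.

\begin{lem}\label{lem:steer}
Let $0<q<1$ and $0<s<f(q)$. There is $C>0$ such that for every $x_*\in X$ and $0<r_*\le1$ there is a probability measure $\lambda$ on $X\cap\overline B(x_*,r_*)$ with
\[
\lambda(B(x,r))\le C(r/r_*)^s\quad\text{and}\quad\mu(B(x,r))\asymp r^{a(q)}\qquad(x\in\supp\lambda,\ 0<r\le1).
\]
The constants in the second relation may depend on $\lambda$. If $\mu$ is Ahlfors regular, one can also take $s=D$.
\end{lem}

\begin{proof}
In the Ahlfors regular case, take the normalized restriction of $\mu$ to the ball. Otherwise write $a=a(q)$, and choose $0<q_1<q<q_2<1$ and $\eta>0$ so that, with $a_i=a(q_i)$,
\[
a_1-\eta>a>a_2+\eta,\qquad f(q_i)-\eta>s\quad(i=1,2).
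\]
We claim that there is $\rho\in(0,1/8)$ such that for all $x\in X$, $r\le1$ and $i=1,2$, the set $X\cap B(x,r/2)$ contains $\lceil\rho^{-s}\rceil$ points $y$ which are $4\rho r$-separated and satisfy
\begin{equation}\label{eq:children}
\rho^{a_i+\eta}\le R(y)\le\rho^{a_i-\eta},\qquad\text{where }R(y)=\frac{\mu(B(y,\rho r))}{\mu(B(x,r))}.
\end{equation}

Let $Y$ be a maximal $4\rho r$-separated subset of $X\cap B(x,r/2)$. By \eqref{eq:sum} and doubling, $\sum_YR(y)^p\asymp\rho^{-\tau(p)}$ for each $p\ge0$, uniformly in $x,r,\rho$. Fix $\xi\in(0,q_1)$ so small that $\tau(q_i\pm\xi)\pm\xi a_i\le\tau(q_i)+\xi\eta/2$. The points violating \eqref{eq:children} contribute to $\sum_YR(y)^{q_i}$ at most
\[
\rho^{-\xi(a_i-\eta)}\sum_YR(y)^{q_i+\xi}+\rho^{\xi(a_i+\eta)}\sum_YR(y)^{q_i-\xi}\le C\rho^{-\tau(q_i)+\xi\eta/2}.
\]
For small $\rho$, the other points therefore contribute at least $c\rho^{-\tau(q_i)}$, and each of them contributes at most $\rho^{q_i(a_i-\eta)}$. So there are at least $c\rho^{-f(q_i)+\eta}$ of them, which proves the claim.

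We now build a tree of balls, starting from $B(x_*,r_*)$. Call $\mu(B(x,r))r^{-a}$ the weight of $B(x,r)$. Its children are the balls $B(y,\rho r)$ given by the claim, with $i=1$ if its weight is at least that of the root, and $i=2$ otherwise. Passing to a child multiplies the weight by a factor in $[\rho^{a_1+\eta-a},1]$ in the first case, and in $[1,\rho^{a_2-\eta-a}]$ in the second. Hence all weights are comparable to that of the root.

The closure of each child lies in its parent. Let $\lambda$ be the measure on the limit set which divides mass equally among children. The balls of generation $j$ have radius $r_j=\rho^jr_*$, mutual distances at least $2r_j$, and $\lambda$-measure at most $(r_j/r_*)^s$. This gives the first estimate with $C=\rho^{-s}$. The second follows from the bound on the weights and the doubling property.
\end{proof}

\section{Lower estimates -- proofs of Theorems~\ref{thm:sharp} and~\ref{thm:exact}}\label{sec:lower}

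Let $T$ be bi-Lipschitz onto its image. Fix a free pair $(x_0,y_0)$, with $V,\psi,A,A'$ as in Section~\ref{sec:orbits}. Let $m,\ell\colon(0,1]\to(0,\infty)$ be non-decreasing functions with $m(r)\le Cm(r/2)$ and $\ell(r)\le r^s$ for some $s>k/2$.

Let $\lambda,\lambda'$ be probability measures with compact supports in $A,A'$, respectively. We call $\Lambda=\lambda\otimes\lambda'$ \emph{admissible} if there are $q\in(0,1]$, $b<k$ and $c,C>0$ such that for all $x\in\supp\lambda\cup\supp\lambda'$ and $0<\eps\le r\le1$,
\begin{gather}
(\lambda+\lambda')(B(x,r))\le C\ell(r),\qquad\mu(B(x,r))\ge c\,m(r),\label{eq:adm1}\\
\sum_{Q\in\QQ_\eps,\ Q\cap X\cap B(x,r)\ne\emptyset}\mu(Q)^q\le Cm(\eps)^q(r/\eps)^b.\label{eq:adm2}
\end{gather}
Denote the lower density of $(\Delta_h)_*\Lambda$ at $t\in\R^k$ by
\[
\varrho^\Lambda_h(t)=\liminf_{r\to0}\frac{\Lambda(\{w:\|\Delta_h(w)-t\|<r\})}{\Leb(B(t,r))}.
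\]
If $\varrho^\Lambda_h(0)>0$, then many pairs of balls of mass about $m(\eps)$ have overlapping images. The main issue is that a heavier part of $X$ could be mapped to the same place and suppress the error. The next proposition shows that this is rare.

\begin{prop}\label{prop:lower}
Let $\Lambda=\lambda\otimes\lambda'$ be admissible. The following property of $h$ is prevalent, with probe space $V$. If $\varrho^\Lambda_h(0)>0$ and $\Gamma_h$ has no zeros in $\supp\Lambda$, then there are $c,\delta>0$ such that
\begin{equation}\label{eq:lower}
P_h(\eps,\delta)\ge c\,\eps^km(\eps)/\ell(\eps)^2
\end{equation}
along a sequence $\eps\to0$. If, in addition, $\phi_h$ is bi-Lipschitz on a neighbourhood of $\supp\lambda$ and on a neighbourhood of $\supp\lambda'$, then \eqref{eq:lower} holds for all small $\eps$.
\end{prop}

\begin{proof}
\emph{Step 1: the mass mapped near an overlap.} For dyadic $r$ and $w=(x,y)\in\supp\Lambda$, let $N_r(w)$ be the sum of $(\mu(Q)/m(r))^q$ over the cubes $Q\in\QQ_r$ which meet $\phi_h^{-1}(B(\phi_h(x),2r))$. As $q\le1$,
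\begin{equation}\label{eq:subadd}
\mu\big(\phi_h^{-1}(B(\phi_h(x),2r))\big)\le N_r(w)^{1/q}m(r).
\end{equation}
Fix a point $z_Q\in Q\cap X$ in each cube meeting $X$. Let $N'_r(w)$ be the part of the sum coming from the cubes with $\dist(z_Q,\{x,y\})\ge\sqrt r$. Put
\[
\Theta_r(h)=r^{-k}\int_{\{\|\Delta_h\|<r\}}N_r\,d\Lambda,\qquad\Theta'_r(h)=r^{-k}\int_{\{\|\Delta_h\|<r\}}N'_r\,d\Lambda.
\]

Fix $h$ and $\BB\subset V$. If $Q$ is counted in $N_r(w)$ for the observable $h+g$, where $g\in\BB$, then $\|\Delta_{h+g}(x,z_Q)\|\le Cr$. Group the cubes according to the least $j\ge0$ with $\dist(z_Q,\{x,y\})<2^jr$. By Fubini's theorem, \eqref{eq:triples} and \eqref{eq:adm2}, the $j$-th group contributes at most $C2^{-jk}2^{jb}$ to $\int_\BB\Theta_r(h+g)\,dg$. Hence
\[
\int_\BB\Theta_r(h+g)\,dg\le C,\qquad\int_\BB\Theta'_r(h+g)\,dg\le Cr^{(k-b)/2}.
\]
Apply Fatou's lemma to the first bound, and sum the second over dyadic $r$. It follows that the conditions
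\[
\liminf_{r\to0}\Theta_r(h)<\infty,\qquad\lim_{r\to0}\Theta'_r(h)=0
\]
are prevalent with probe space $V$. From now on $h$ satisfies them.

Thus $\Theta_r(h)$ is bounded on an infinite set $\mathcal R$ of dyadic scales. Under the additional bi-Lipschitz hypothesis, $\mathcal R$ can be taken to contain all small dyadic scales. Indeed, if $r$ is small and $\|\Delta_h(w)\|<r$, then only cubes within distance $Cr$ of $x$ or $y$ contribute to $N_r(w)-N'_r(w)$, so this difference is bounded by \eqref{eq:adm2}. It remains to note that $r^{-k}\Lambda(\{\|\Delta_h\|<r\})$ is bounded for a prevalent $h$, with probe space $V$. This follows from \eqref{eq:translate} exactly as \eqref{eq:density} was obtained, and we add it to the conditions imposed on $h$.

\smallskip
\emph{Step 2: overlaps produce large errors.} Let $r\in\mathcal R$ be small and $r/2<\eps\le r$. As $\varrho^\Lambda_h(0)>0$, we have $\Lambda(\{\|\Delta_h\|<\eps/2\})\ge2c_0\eps^k$ for a constant $c_0>0$. By Markov's inequality and \eqref{eq:subadd}, there is $K$, independent of $\eps$, such that the set
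\[
G=\big\{(x,y)\in\supp\Lambda:\|\Delta_h(x,y)\|<\eps/2,\ \mu\big(\phi_h^{-1}(B(\phi_h(x),2\eps))\big)\le Km(\eps)\big\}
\]
has $\Lambda(G)\ge c_0\eps^k$.

Choose $\kappa\in(0,1/4]$ with $\kappa\Lip(\phi_h)\le1/4$. Let $(x,y)\in G$ and $x'\in B(x,\kappa\eps)\cap\supp\mu$. The set $U=\phi_h^{-1}(B(\phi_h(x'),\eps))$ contains $X\cap B(x,\kappa\eps)$ and $X\cap B(y,\kappa\eps)$, and $\mu(U)\le Km(\eps)$. By \eqref{eq:adm1}, each of these two balls carries at least a fixed proportion $p>0$ of $\mu(U)$. Moreover, $|\Gamma_h|\ge\eta$ on a neighbourhood of $\supp\Lambda$, for some $\eta>0$. So for small $\eps$,
\[
\sigma_{h,\eps}(\phi_h(x'))^2\ge\frac1{2\mu(U)^2}\int_{U\times U}\Gamma_h^2\,d(\mu\otimes\mu)\ge p^2\eta^2.
\]
With $\delta=p\eta/2$, the whole ball $B(x,\kappa\eps)$, of measure at least $c\,m(\eps)$, is thus counted in $P_h(\eps,\delta)$.

\smallskip
\emph{Step 3: counting.} Let $G_1$ be the projection of $G$ to the first coordinate, and let $x\in G_1$. For $(x,y)\in G$, the set $X\cap B(y,\kappa\eps)$ has measure at least $c\,m(\eps)$ and lies in $\phi_h^{-1}(B(\phi_h(x),2\eps))$. Hence every $\eps$-separated subset of $\{y:(x,y)\in G\}$ has at most $K/c$ points, and this section has $\lambda'$-measure at most $C\ell(\eps)$.

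If a maximal $\eps$-separated subset of $G_1$ has $n$ points, it follows that $c_0\eps^k\le\Lambda(G)\le Cn\,\ell(\eps)^2$. The $n$ corresponding balls $B(x,\kappa\eps)$ are disjoint, so Step~2 gives \eqref{eq:lower}.
\end{proof}

Positive density comes from the energy method for Marstrand's projection theorem (cf.~\cite[Theorem~9.7]{Mat95}). Let $I_k(\Lambda)=\iint\|w-w'\|^{-k}\,d\Lambda\,d\Lambda$. It is finite for admissible $\Lambda$, because $2s>k$.

\begin{lem}\label{lem:Marstrand}
Let $\Lambda$ be admissible. For every $h$ and almost every $g\in V$, the measure $(\Delta_{h+g})_*\Lambda$ is absolutely continuous with density $\varrho^\Lambda_{h+g}$. Moreover,
\[
\int_\BB\int_{\R^k}\varrho^\Lambda_{h+g}(t)^2\,dt\,dg\le CI_k(\Lambda),
\]
where $C$ does not depend on $\Lambda$.
\end{lem}

\begin{proof}
By Fatou's lemma, Fubini's theorem and \eqref{eq:pairs}, we have $\int_\BB\int\varrho^\Lambda_{h+g}\,d((\Delta_{h+g})_*\Lambda)\,dg\le CI_k(\Lambda)$. A measure whose lower density is finite almost everywhere with respect to itself is absolutely continuous, and the lower density is then its Radon--Nikodym derivative \cite[Theorem~2.12]{Mat95}.
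\end{proof}

\begin{cor}\label{cor:nonshy}
Suppose that every neighbourhood of $(x_0,y_0)$ contains the support of an admissible measure. Then the set of $h$ satisfying \eqref{eq:lower} along a sequence $\eps\to0$, for some $c,\delta>0$, is not shy.
\end{cor}

\begin{proof}
Some smooth observable has $\Gamma_h(x_0,y_0)\ne0$. So we can choose an admissible $\Lambda$ for which the open set $\mathcal U=\{h:\Gamma_h\text{ has no zeros in }\supp\Lambda\}$ is non-empty. Let $h\in\mathcal U$. By Lemma~\ref{lem:Marstrand}, for almost every small $g\in V$ we have $h+g\in\mathcal U$, and $\varrho^\Lambda_{h+g}(t)>0$ on a set of $t$ of positive measure. For these $t$, \eqref{eq:translate} gives $h+g-t\cdot\psi\in\mathcal U$ and $\varrho^\Lambda_{h+g-t\cdot\psi}(0)>0$. By Fubini's theorem, $\{g\in V:h+g\in\mathcal U,\ \varrho^\Lambda_{h+g}(0)>0\}$ has positive measure. Apply Proposition~\ref{prop:lower} and Lemma~\ref{lem:shy}.
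\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:sharp}]
If $x_0$ is not periodic, then $(x_0,T^{2k+1}x_0)$ is free, since $T$ is injective. By Lemma~\ref{lem:Legendre}, there are $q\in J$ and $s\in(k/2,f(q))$ with $k+a(q)-2s<\gamma$. Put
\begin{equation}\label{eq:ml}
m(r)=r^{a(q)},\qquad\ell(r)=r^s.
\end{equation}
Products of the measures from Lemma~\ref{lem:steer}, with supports in $A\times A'$, are admissible. Indeed, \eqref{eq:adm1} is immediate, and by \eqref{eq:sum} the sum in \eqref{eq:adm2} is at most
\[
Cr^{qa(q)}(r/\eps)^{\tau(q)}=Cm(\eps)^q(r/\eps)^{f(q)},\qquad\text{where }f(q)<k.
\]
The right side of \eqref{eq:lower} is $c\,\eps^{k+a(q)-2s}$, so Corollary~\ref{cor:nonshy} gives the main assertion. The other assertions are contained in Lemma~\ref{lem:Legendre}.
\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:exact}]
The upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:endpoint}(a). Fix $q\in J$ and $s\in(k/2,f(q))$, or $s=n$ if $\mu$ is Ahlfors regular, and define $m,\ell$ by \eqref{eq:ml}. We show that for a prevalent $h$ with $\phi_h$ non-injective, \eqref{eq:lower} holds for some $c,\delta>0$ and all small $\eps$. By Lemma~\ref{lem:Legendre}, countably many choices of $(q,s)$ then give the theorem.

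Let $\mathcal E_h\subset M\times M$ be the closed set of pairs $(x,y)$ such that $(x,y)$ is not free, or $\Gamma_h(x,y)=0$, or $D\phi_h$ is not injective at $x$ or at $y$. A zero $w$ of $\Delta_h$ is \emph{good} if $w\notin\mathcal E_h$ and $D\Delta_h(w)$ is surjective.

\smallskip
\emph{Step 1: for a prevalent $h$, if $\phi_h$ is not injective, then $\Delta_h$ has a good zero.} If a pair is not free, then it has a periodic coordinate or lies on the graph of some $T^j$, $j\in\mathbb Z$. So almost every pair is free. For a fixed observable $h$ and a fixed free pair $w$, the polynomials $g$ of degree at most $2k$ with $w\in\mathcal E_{h+g}$ form a proper algebraic set. Here we use that the differentials of $g$ at $k$ distinct points can be prescribed, that $T$ is a diffeomorphism, and that $k\ge n$. By Fubini's theorem, $\mathcal E_h$ has volume zero for a prevalent $h$.

A prevalent $h$ is also injective on the countable set of periodic points. Then every zero $(x,y)$ of $\Delta_h$ with $x\ne y$ has a non-periodic coordinate. At any pair of distinct points with a non-periodic coordinate, $\omega_0,\ldots,\omega_k$ are independent. Otherwise, by Lemma~\ref{lem:span}, the supports $\{T^ix,T^iy\}$ of all the $\omega_i$ would lie in one finite set.

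Cover these pairs by countably many open sets $U$ from Lemma~\ref{lem:translate} with $l=k+1$. Subtracting $\sum_{j<k}t_jg_j$ from $h$ subtracts $t$ from $\Delta_h|_U$ and does not change $\mathcal E_h\cap U$. Suppose that $\mathcal E_h\cap U$ is null. By Sard's theorem and the coarea formula, for almost every $t$ the set $U\cap\Delta_h^{-1}(t)$ is empty or is a manifold of regular points of $\Delta_h$, in which $\mathcal E_h$ has measure zero. Thus the following property is prevalent: if $\mathcal E_h\cap U$ is null and $\Delta_h$ has a zero in $U$, then it has a good zero in $U$. This completes Step~1.

\smallskip
\emph{Step 2: a density argument.} Fix a free pair, with its $V,\psi,A,A'$. By Lemma~\ref{lem:steer}, applied to balls with rational radii and centres in a countable dense set, there is a countable family $\mathcal L$ of admissible measures with the following property. For every $w\in A\times A'$ and all small $\rho$, some $\Lambda\in\mathcal L$ is supported in $B(w,\rho)$ and gives measure at most $C(r/\rho)^{2s}$ to every ball of radius $r$. In particular, $I_k(\Lambda)\le C\rho^{-k}$.

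Let $U\subset A\times A'$ be open and let $\Sigma\subset U$ be a smooth compact $k$-dimensional disc. Set
\[
H_h=\{t\in\R^k:\varrho^\Lambda_h(t)>0\text{ for some }\Lambda\in\mathcal L\text{ with }\supp\Lambda\subset U\}.
\]
We claim that a prevalent $h$ satisfies
\begin{equation}\label{eq:zero-one}
0\in\Delta_h(\Sigma)\quad\Longrightarrow\quad0\in H_h.
\end{equation}

Fix $h$ and $\BB\subset V$, and let $L$ exceed the Lipschitz constants of $\Delta_{h+g}$, $g\in\BB$. For $w\in\Sigma$ and small dyadic $\rho$, take $\Lambda$ as above. For almost every $g\in\BB$, the function $\varrho^\Lambda_{h+g}$ has integral $1$ and vanishes outside $H_{h+g}\cap B(\Delta_{h+g}(w),L\rho)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:Marstrand},
\[
\int_\BB\frac{\rho^k\,dg}{\Leb\big(H_{h+g}\cap B(\Delta_{h+g}(w),L\rho)\big)}\le\rho^k\int_\BB\int\varrho^\Lambda_{h+g}(t)^2\,dt\,dg\le C.
\]
By Fatou's lemma and Fubini's theorem, for almost every $g$ the set $H_{h+g}$ has positive upper density at $\Delta_{h+g}(w)$ for almost every $w\in\Sigma$. A Lipschitz map $\Sigma\to\R^k$ preserves null sets. Hence the Lebesgue density theorem gives
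\[
\Leb\big(\Delta_{h+g}(\Sigma)\setminus H_{h+g}\big)=0\qquad\text{for almost every }g\in V.
\]
By \eqref{eq:translate}, replacing $g$ by $g-t\cdot\psi$ translates both sets by $-t$. So, by Fubini's theorem again, $0\notin\Delta_{h+g}(\Sigma)\setminus H_{h+g}$ for almost every $g$. This proves the claim.

\smallskip
\emph{Step 3: conclusion.} Cover the free pairs by countably many sets $A\times A'$. In each of them, let $U$ run through a countable basis of product open sets. Let $\Sigma\subset U$ run through the discs which, in a fixed finite atlas of $M\times M$, have rational centres and radii and are parallel to coordinate $k$-planes. A prevalent $h$ satisfies Step~1, all the corresponding instances of \eqref{eq:zero-one}, and Proposition~\ref{prop:lower} for all measures in the families $\mathcal L$.

Take such an $h$ with $\phi_h$ non-injective, and let $w$ be a good zero. Choose $U\ni w$ so small that $\Gamma_h\ne0$ on $U$ and $\phi_h$ is bi-Lipschitz on each factor of $U$. By the implicit function theorem, near $w$ the zero set of $\Delta_h$ is a graph over some $2n-k$ coordinates. It therefore meets one of the discs $\Sigma\subset U$. By \eqref{eq:zero-one}, $\varrho^\Lambda_h(0)>0$ for some $\Lambda\in\mathcal L$ supported in $U$. Proposition~\ref{prop:lower} now gives \eqref{eq:lower} for all small $\eps$.
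\end{proof}

\section{Counterexamples -- proofs of Theorems~\ref{thm:endpoint}(b) and~\ref{thm:SSOY}}\label{sec:ex}

\begin{proof}[Proof of Theorem~\rm\ref{thm:endpoint}(b)]
Let $r_j=3^{-j-1}\sqrt{j+1}$ for $j\ge0$, so that $1/3\le r_{j+1}/r_j\le\sqrt2/3<1/2$. Starting from $[0,r_0]$, replace each interval of length $r_j$ by the two intervals of length $r_{j+1}$ at its ends. The limit set $X$ is coded by $\{0,1\}^{\N}$. Two points whose codes have a maximal common prefix of length $j$ are at distance $\asymp r_j$.

The dyadic odometer $T$ preserves the length of the common prefix, so it is bi-Lipschitz. It has no periodic points, and the uniform Bernoulli measure $\mu$ is invariant and ergodic. We have $\dim_BX=d\in(1/2,1)$ and
\[
\mu(B(x,r))\asymp m(r),\qquad\text{where }m(r)=r^d(\log(e/r))^{-d/2}.
\]
For $k=1$ and $\ell=m$, products of normalized restrictions of $\mu$ to small cylinders are admissible, with $s=d$, $q=1$ and any $b\in(d,1)$. The right side of \eqref{eq:lower} equals $c\,\eps^{1-d}(\log(e/\eps))^{d/2}$, and Corollary~\ref{cor:nonshy} applies.
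\end{proof}

Now let $X$ be an $s$-conformal attractor with natural measure $\mu$, and let $d=\dim E^u$. The next proposition belongs to the standard multifractal analysis of hyperbolic sets (cf.~\cite{PW97,Pes97}). We derive it in the form required by Definition~\ref{def:Gibbs}.

For a function $\varphi$ on $X$ write $\varphi_j(x)=\sum_{i=1}^j\varphi(T^{-i}x)$. Let $j(x,r)$ be the least $j\ge0$ with $e^{-v_j(x)}\le r$, and put
\[
\mathcal B_j(x,\rho)=\{z\in X:\dist(T^{-i}z,T^{-i}x)\le\rho\text{ for }0\le i\le j\}.
\]
Distances are taken in the adapted metric, which is bi-Lipschitz equivalent to the Euclidean one. We write $W^s_\rho$, $W^u_\rho$ for the local stable and unstable discs of radius $\rho$, and $\mathcal P$ for the topological pressure. We use the following classical facts \cite{Bow75,KH95,PP90,You02}.

\begin{enumerate}[(H1)]
\item If $\varphi$ is H\"older and $\mathcal P(\varphi)=0$, then its equilibrium state $\nu$ satisfies $\nu(\mathcal B_j(x,\rho))\asymp e^{\varphi_j(x)}$ for each small fixed $\rho$.
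\item The functions $u,v$ are H\"older, $\mathcal P(-u)=0$, and $\mu$ is the equilibrium state of $-u$. The attractor is a union of unstable manifolds. In a box foliated by unstable discs, the conditional measures of $\mu$ have densities bounded away from $0$ and $\infty$.
\item The pressure is analytic on finite-dimensional spaces of H\"older functions. Its derivative in a direction $\varphi$ is the integral of $\varphi$ against the equilibrium state. Its second derivative in that direction is positive, unless $\varphi$ is a constant plus the coboundary of a continuous function.
\item (Bounded distortion on conformal stable manifolds, and local product structure.) For each small $\rho$ there is $j_0$ such that, for $x\in X$, small $r$ and $j=j(x,r)$,
\[
X\cap B(x,r)\subset\mathcal B_{j-j_0}(x,\rho),\qquad W^s_\rho(x)\cap\mathcal B_{j+j_0}(x,2\rho)\subset B(x,r/2).
\]
\end{enumerate}

\begin{prop}\label{prop:SRB}
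The measure $\mu$ is of Gibbs type with support $X$, its information dimension satisfies $D>d$, and
\begin{equation}\label{eq:SRB}
\mu(B(x,r))\asymp r^d\exp(-u_{j(x,r)}(x))\qquad(x\in X,\ 0<r\le1).
\end{equation}
\end{prop}

\begin{proof}
As $v>0$, the equation $\mathcal P(-qu-\beta(q)v)=0$ defines an analytic function $\beta$, with $\beta(1)=0$. Let $\nu_q$ be the equilibrium state of $-qu-\beta(q)v$. Fix a small $\rho$, let $\vol_z$ be the $d$-dimensional volume on $W^u_\rho(z)$, and define
\[
\mu_q=\int\vol_z\,d\nu_q(z).
\]

Let $x\in X$, let $r$ be small, and write $j=j(x,r)$. We always have $\vol_z(B(x,r))\le Cr^d$. If this volume is non-zero, then $z\in\mathcal B_{j-j_0}(x,2\rho)$, by (H4) and because $T^{-1}$ contracts unstable discs. Conversely, fix $\rho'>0$ much smaller than $\rho$ and let $z\in\mathcal B_{j+j_0}(x,\rho')$. The point $W^u_{\rho/2}(z)\cap W^s_\rho(x)$ lies in $\mathcal B_{j+j_0}(x,2\rho)$, hence in $B(x,r/2)$. So $\vol_z(B(x,r))\ge cr^d$. Together with (H1) and $e^{-v_j(x)}\asymp r$, these two observations give
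\begin{equation}\label{eq:muq}
\mu_q(B(x,r))\asymp r^{d+\beta(q)}e^{-qu_j(x)}.
\end{equation}
After a change of constants, this holds for all $r\le1$.

If $W$ is an unstable disc and $F\subset W$ is a Borel set at distance at least $\rho$ from its boundary, then $\int_W\vol_z(F)\,d\vol(z)\asymp\vol(F)$ by Fubini's theorem. In view of (H2), it follows that $\mu_1\asymp\mu$ as measures. So \eqref{eq:SRB} is the case $q=1$ of \eqref{eq:muq}. It implies that $\mu$ is doubling, since $j(x,r/2)-j(x,r)$ is bounded. Comparing \eqref{eq:SRB} with \eqref{eq:muq}, we obtain \eqref{eq:Gibbs} with $\tau(q)=d(1-q)+\beta(q)$.

By (H3), $\beta'(q)=-\int u\,d\nu_q/\int v\,d\nu_q$, so $D=-\tau'(1)>d$. Also, $\beta''(q)\int v\,d\nu_q$ is the second derivative of the pressure in the direction $u+\beta'(q)v$, a function with zero $\nu_q$-mean. Hence either $\beta''>0$ everywhere, or $u+\beta'(q)v$ is a coboundary for some $q$. In the first case $\tau$ is strictly convex. In the second, $u_j=-\beta'(q)v_j+O(1)$, and $\mu$ is Ahlfors regular by \eqref{eq:SRB}.
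\end{proof}

\begin{proof}[Proof of Theorem~\rm\ref{thm:SSOY}]
The first assertion is Proposition~\ref{prop:SRB}. By \eqref{eq:SRB}, the local dimension of $\mu$ at a point of a periodic orbit $O$ equals
\begin{equation}\label{eq:locdim}
d+\sum_{x\in O}u(x)\Big/\sum_{x\in O}v(x).
\end{equation}

(a) By \eqref{eq:locdim}, $\mu$ is not Ahlfors regular. Apply Theorem~\ref{thm:sharp} with $\gamma_k(\mu)<\gamma<k-D$. For the observables obtained there, $\phi_h$ is not injective on $X$. Indeed, otherwise $\phi_h\circ T\circ\phi_h^{-1}$ would be uniformly continuous, and $P_h(\eps,\delta)$ would vanish for small $\eps$.

(b) Anosov diffeomorphisms of tori are topologically mixing and have countably many periodic points. On $\TT^2$, the sum of $u-v$ over an orbit of period $p$ is $\log|\det DT^p|$. If all these sums vanish, then $u-v$ is a coboundary by the Liv\v sic theorem \cite{KH95}, and $\mu$ is Ahlfors regular with $D=2$. Assertion~(ii) then concerns only $k=3$ and follows from Theorem~\ref{thm:exact}.

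Otherwise \eqref{eq:locdim} differs from $2$ for some orbit. As $\supp\mu=\TT^2$, the measure is not Ahlfors regular, so $1<D=f(1)<f(0)=2$. Assertions (a) and (b) of Theorem~\ref{thm:sharp} give $\gamma_2(\mu)=2-D_{1/2}<2-D$. No continuous map $\TT^2\to\R^2$ is injective, so the lower bound of Theorem~\ref{thm:exact} holds for a prevalent $h$. For $\theta<D_{1/2}-D$, it contradicts assertion~(ii).

(c) Take $T$ and $\mu$ as in (b), with $D<2$. The product of $l$ copies of $T$ is an Anosov diffeomorphism of $\TT^{2l}$. Its natural measure is $\mu^{\otimes l}$, since this invariant measure has absolutely continuous conditional measures on unstable manifolds. It is of Gibbs type, with auxiliary measures $\mu_q^{\otimes l}$ and function $l\tau$, and it has information dimension $lD$. For large $l$, the number $k=4l-1$ satisfies $2lD<k<2\dim\TT^{2l}$. By Theorem~\ref{thm:sharp}, the observables with $P_h(\eps,\delta)>0$ along a sequence $\eps\to0$, for all small $\delta$, form a set which is not shy.
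\end{proof}

\begin{rem}\label{rem:fixed}
Without a hypothesis on periodic points, the lower bounds in the conjecture also fail for natural measures, although for a degenerate reason. Let $T$ be the time-one map of the flow
\[
\dot z=\omega\sin r,\qquad\dot r=-\sin^3r
\]
on $\TT^3\times(\R/2\pi\mathbb Z)$, where $\omega\in\R^3$ has rationally independent coordinates. The set $X=\TT^3\times\{0\}$ is an attractor. Along an orbit with $\sin r\ne0$, the speed $|\sin r(t)|$ eventually decreases and is asymptotic to $(2t)^{-1/2}$. By Fej\'er's theorem and Weyl's criterion, $(z(j))_{j\in\N}$ is equidistributed. So the Lebesgue measure on $X$ is a natural measure, with $D=3$. But $T|_X$ is the identity. Hence $\phi_h$ is never injective on $X$, and $\sigma_{h,\eps}\le\eps$ for every observable.
\end{rem}

\section{Open questions}\label{sec:open}

The following points are not settled by the results above.
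\begin{enumerate}
\item On a fractal $s$-conformal attractor we prove the lower bound only on a set of observables which is not shy, and only along a sequence of scales. Does the conclusion of Theorem~\ref{thm:exact} hold there? This would answer Question~2 of \cite{BGSa} for all such attractors.
\item Can $\delta_0$ in Theorem~\ref{thm:exact} be chosen independently of $\theta$, and what is the exact order of $P_h(\eps,\delta)$ when $\mu$ is not Ahlfors regular?
\item We do not claim that $\gamma_k(\mu)$ is optimal for every individual measure. What is the optimal exponent for attractors which are non-conformal or non-uniformly hyperbolic?
\end{enumerate}

\end{document}
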